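# A short proof of the universal scalar quantization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boufounos proved that the parities of dithered, quantized Gaussian measurements determine every vector in the unit ball, up to an error exponentially small in the number of bits. We give a short, self-contained proof of the full theorem. It rests on one observation: if two numbers have the same quantized parity, then their difference is at least as close to an even integer as their sum is. This condition involves only Lipschitz functions, and the dither makes one side of it exactly uniform. The Fourier calculation, the case analysis of projected balls and the chi tail bound of the original proof are no longer needed. A second ending of the argument uses no covering and removes the factor $\sqrt K$ from the theorem.

## 1. The theorem and what is new

Let $B$ be the closed Euclidean unit ball of $\mathbb R^K$, and let $\Delta>0$. Let $\phi_1,\dots,\phi_M\sim N(0,I_K)$ and $w_1,\dots,w_M\sim\mathrm{Unif}[0,\Delta]$, all independent. Define

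$$
y_m(x)=\frac{\langle\phi_m,x\rangle+w_m}{\Delta},\qquad
q_m(x)=\lceil y_m(x)\rceil \bmod 2,\qquad q=(q_1,\dots,q_M).
$$

For $d>0$, the set of *far pairs* is

$$
F=\{(x,x')\in B\times B:\ \|x-x'\|\ge d\}.
$$

*Failure* is the event that $q(x)=q(x')$ for some $(x,x')\in F$.

The main theorem of Boufounos [1, Theorem 3.3] says the following. For every $c_r>1/2$ there are a constant $c_o$ and a choice of $\Delta$ proportional to $d$ such that

$$
\Pr(\text{failure})<\Big(\frac{c_o\sqrt K}{d}\Big)^{2K}c_r^M .
$$

It suffices to treat $c_r<1$. We prove the theorem with explicit constants.

**Theorem 1.** *Let $c_r=\frac12+\eta$ with $0<\eta<\frac12$, and let $\Delta=4\eta d$. For all $K,M\ge1$ and $d>0$,*

$$
\Pr(\text{failure})<\Big(\frac{3\sqrt K}{\eta^2 d}\Big)^{2K}c_r^M .
$$

For $c_r=3/4$ this gives $c_o=48$ in every dimension. It therefore also covers the numerical example of [1], which has $c_o=60$ for $K>8$.

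The same method gives a bound without the factor $\sqrt K$.

**Theorem 2.** *Under the same hypotheses,*

$$
\Pr(\text{failure})<\Big(\frac{28}{\eta^3 d}\Big)^{2K}c_r^M .
$$

### Previous work

The proof in [1] has three stages.

1. It computes the probability that two fixed signals receive the same bit, as an infinite series, using Parseval's theorem.
2. It passes from two signals to two balls. This requires truncating $\|\phi_m\|$ with a chi tail bound, followed by a three-case analysis of the positions of two projected intervals among the thresholds.
3. It takes a union bound over pairs of balls in a covering, following [2].

This is the simplest previous proof of the full statement that I know.

Later work treats related problems. Jacques [3] proves a consistency theorem for the ordinary, non-periodic dithered quantizer, where the error decays polynomially. Boufounos, Rane and Mansour [4] state uniform embedding bounds for discontinuous periodic maps on infinite sets. Schellekens and Jacques [5] identify an error in that proof and give a replacement based on "mean Lipschitz smoothness". Their bounds control the whole Hamming distance, and their smoothness constant is already dimension-free for Gaussian measurements. Their failure probabilities have the form $Ce^{-c\varepsilon^2M}$ for distortion $\varepsilon$, and are not aimed at the base $c_r\downarrow1/2$. Uniform recovery under general discontinuous nonlinearities is studied in [6, 7], with polynomial error rates.

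### What is new

The new step is to replace agreement of two bits by the Lipschitz inequality (1) below. One estimate, (3), then does the work of both lemmas of [1]. Theorem 2, which has no $\sqrt K$ and holds for every $c_r>1/2$, is also new to my knowledge. Neither proof uses a result from the cited papers.

## 2. Proof of Theorem 1

Assume $d\le2$, since otherwise $F$ is empty. Let

$$
T(t)=\operatorname{dist}(t,2\mathbb Z)\in[0,1].
$$

This triangle wave is $1$-Lipschitz and has period $2$. Put

$$
G_m(x,x')=T\big(y_m(x)-y_m(x')\big)-T\big(y_m(x)+y_m(x')\big).
$$

Also put $R_m=\|\phi_m\|/\sqrt K$. Since $\mathbb E R_m^2=1$, we have $\mathbb ER_m\le1$.

**Step 1. Equal bits satisfy a Lipschitz inequality.** For real $y,y'$,

$$
\lceil y\rceil\equiv\lceil y'\rceil \pmod 2\quad\Longrightarrow\quad T(y-y')\le T(y+y'). \tag{1}
$$

Indeed, let $a=\lceil y\rceil-y$ and $a'=\lceil y'\rceil-y'$, both in $[0,1)$. Since $\lceil y\rceil\pm\lceil y'\rceil$ are both even,

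$$
T(y-y')=|a-a'|\le\min(a+a',\,2-a-a')=T(y+y').
$$

Thus $q_m(x)=q_m(x')$ implies $G_m(x,x')\le0$. Since $T$ is $1$-Lipschitz and $|u-v|+|u+v|=2\max(|u|,|v|)$, it also implies

$$
G_m(x+h,x'+h')\le\frac2\Delta\max\big(|\langle\phi_m,h\rangle|,\,|\langle\phi_m,h'\rangle|\big)
\quad\text{for all }h,h'\in\mathbb R^K. \tag{2}
$$

**Step 2. A fixed far pair satisfies it about half the time.** For fixed $x\ne x'$ in $\mathbb R^K$ and $t\ge0$, we claim that

$$
\Pr\big(G_m(x,x')\le tR_m\big)\le\frac12+\frac{\Delta}{8\|x-x'\|}+t. \tag{3}
$$

The difference $y_m(x)-y_m(x')$ does not involve $w_m$. It equals $sg$, where $s=\|x-x'\|/\Delta$ and $g\sim N(0,1)$.

The sum $y_m(x)+y_m(x')$ contains the term $2w_m/\Delta$. Given $\phi_m$, the sum is therefore uniform over a full period of $T$, and its image under $T$ is uniform on $[0,1]$. Hence

$$
\Pr\big(G_m(x,x')\le tR_m\,\big|\,\phi_m\big)\le1-T(sg)+tR_m .
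$$

Now $\frac12-T=V'$, where $V$ is the $2$-periodic function equal to $u(1-|u|)/2$ for $u\in[-1,1]$. Since $|V|\le\frac18$, integration by parts against the Gaussian density gives

$$
\tfrac12-\mathbb E\,T(sg)=\mathbb E\,V'(sg)=\frac{\mathbb E[\,gV(sg)\,]}{s}\le\frac1{8s}.
$$

Averaging the conditional bound over $\phi_m$ proves (3).

**Step 3. Union bound.** Let $\rho=\eta^2d/\sqrt K<1$, and give $\mathbb R^K\times\mathbb R^K$ the norm $\max(\|x\|,\|x'\|)$. Choose a maximal set $N\subset F$ whose points are more than $\rho$ apart. The balls of radius $\rho/2$ around these points are disjoint and lie in the ball of radius $1+\rho/2$. Comparing volumes,

$$
|N|\le(1+2/\rho)^{2K}<(3/\rho)^{2K}.
$$

Suppose some far pair has equal codes. By maximality it lies within $\rho$ of some $z\in N$, and (2) gives

$$
G_m(z)\le\frac{2\rho\|\phi_m\|}{\Delta}=\frac\eta2R_m\qquad\text{for every }m.
$$

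For fixed $z\in N$ these $M$ events are independent. By (3), each has probability at most $\frac12+\frac\eta2+\frac\eta2=c_r$. Therefore

$$
\Pr(\text{failure})\le|N|\,c_r^M<\Big(\frac{3\sqrt K}{\eta^2d}\Big)^{2K}c_r^M.\qquad\blacksquare
$$

This completes the proof of the main theorem of [1].

## 3. An ending without a covering: proof of Theorem 2

The factor $\sqrt K$ came from bounding $\langle\phi_m,h\rangle$ for the worst direction $h$. We now replace Step 3 by an average over $h$.

Again assume $d\le2$. Put

$$
\varepsilon=\frac\eta6,\qquad \rho=\frac{\varepsilon^2\Delta}{3}=\frac{\eta^3d}{27}.
$$

Almost surely every $R_m$ is positive. Writing $u^+=\max(u,0)$, define

$$
W(z)=\exp\Big(-\sum_{m=1}^M\frac{G_m(z)^+}{\varepsilon R_m}\Big),
\qquad
\Omega=\Big\{(x,x'):\ \|x\|,\|x'\|\le1+\rho,\ \ \|x-x'\|\ge\tfrac34d\Big\}.
$$

**Failure makes $\int_\Omega W$ large.** Fix the measurements, and suppose that $(x,x')\in F$ has equal codes. Let $h,h'$ be independent and uniform in $\rho B$. Then $(x+h,x'+h')\in\Omega$, because $2\rho\le d/4$.

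By rotational symmetry, $\mathbb E_h\langle\phi_m,h\rangle^2\le\rho^2R_m^2$, and likewise for $h'$. Using (2), the bound $\max(|u|,|v|)\le\sqrt{u^2+v^2}$ and Cauchy–Schwarz,

$$
\mathbb E_{h,h'}\,G_m(x+h,x'+h')^+\le\frac{2\sqrt2\,\rho R_m}{\Delta}\le\varepsilon^2R_m .
$$

Jensen's inequality now gives $\mathbb E_{h,h'}W(x+h,x'+h')\ge e^{-\varepsilon M}$. So on the failure event,

$$
\int_\Omega W\ \ge\ \rho^{2K}\operatorname{vol}(B)^2\,e^{-\varepsilon M}. \tag{4}
$$

**The expectation of $\int_\Omega W$ is small.** For fixed $z\in\Omega$, (3) gives

$$
\mathbb E\exp\Big(-\frac{G_m(z)^+}{\varepsilon R_m}\Big)
=\int_0^\infty e^{-u}\Pr\big(G_m(z)\le u\varepsilon R_m\big)\,du
\le\frac12+\frac{2\eta}3+\varepsilon=c_r-\varepsilon .
$$

Since $c_r<1$, we have $c_r-\varepsilon\le c_r(1-\varepsilon)\le c_re^{-\varepsilon}$. By independence and Fubini's theorem,

$$
\mathbb E\int_\Omega W\ \le\ (1+\rho)^{2K}\operatorname{vol}(B)^2\,c_r^M\,e^{-\varepsilon M}. \tag{5}
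$$

Markov's inequality, with (4) and (5), yields

$$
\Pr(\text{failure})\le(1+1/\rho)^{2K}c_r^M<\Big(\frac{28}{\eta^3d}\Big)^{2K}c_r^M.\qquad\blacksquare
$$

## 4. Consequences and comparison

**Exponential decay.** Fix $P_0\in(0,1)$ and choose

$$
d=28\,\eta^{-3}\,P_0^{-1/(2K)}\,c_r^{M/(2K)},\qquad \Delta=4\eta d .
$$

By Theorem 2, with probability greater than $1-P_0$, all $x,\hat x\in B$ with $q(\hat x)=q(x)$ satisfy $\|x-\hat x\|<d$. This is [1, Corollary 3.4] without its factor $\sqrt K$.

**Other signal sets.** Section 2 uses the shape of $B$ only to bound $|N|$. Replace $B$ by any set covered by $C$ balls of radius $\rho/2=\eta^2d/(2\sqrt K)$. A product of two such balls contains at most one point of $N$, so the failure probability is at most $C^2c_r^M$. This gives the covering-number form used in [1, Section IV].

**What has been removed.**

| Task | Proof in [1] | Section 2 |
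|---|---|---|
| Show that bits agree about half the time | Impulse train, Parseval's theorem and an infinite series | One integration by parts |
| Handle the discontinuities | Three-case analysis of two projected intervals | Inequality (1) |
| Control $\lVert\phi_m\rVert$ | A truncation level and an incomplete gamma function | $\mathbb E\lVert\phi_m\rVert^2=K$ |
| Reach every $c_r>1/2$ | Three auxiliary parameters sent to limits | Explicit formulas in $\eta$ |

**Dependence on $\eta$.** The theorem in [1] does not specify how $c_o$ depends on $c_r$. Tracking constants in its proof gives order $\eta^{-1}$ up to logarithms, against $3\eta^{-2}$ here. The difference comes only from the integration by parts. The Fourier estimate of [1] states that $\frac12-\mathbb E\,T(sg)\le\frac12e^{-\pi^2s^2/2}$. Using it in Step 2, with $\Delta=\pi d/\sqrt{2\log(1/\eta)}$ and $\rho=\eta\Delta/(4\sqrt K)$, gives $c_o=O\big(\eta^{-1}\sqrt{\log(1/\eta)}\big)$.

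**Credit for ideas.** The covering and union bound of Step 3 are standard and are used in [1, 2]. The triangle wave occurs in [1] as the probability of agreement after averaging over the dither. Here it is used pointwise, before averaging, which is why it also controls perturbations. Passing to the sum and difference of two phases is familiar from random Fourier features [8]. Relaxing a binary condition by a margin is in the spirit of the soft Hamming distance of Plan and Vershynin [9]. Averaging an exponential weight in place of taking a net, as in Section 3, is an elementary form of the PAC-Bayesian method [10, 11].
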